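# On the decoupling of viscosity from ionic mobility caused by rigid inhomogeneities of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Ueno and Angell found that ~2 nm molecules dissolved in cresol raise its viscosity much faster than they lower its ionic conductivity. We prove that, in continuum hydrodynamics, a dilute dispersion of any rigid Brownian inhomogeneity must do this, and we find the exact minimum of the effect. The zero-shear intrinsic viscosity of a rigid body is at least 5/3 of its intrinsic resistivity, with equality only when its outer surface is a sphere. The fractional Stokes-Einstein exponent of the obstruction model, known to be 3/5 for spheres, therefore cannot exceed 3/5 for any shape. The same inequality holds at every concentration for arrays of cubic site symmetry. With 9/8 in place of 5/3, it holds without Brownian rotation, both in dilute dispersions and in all periodic arrays with one particle per cell.**

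**Introduction**

Near the glass transition, diffusion in a fragile liquid slows less than the rise in viscosity would imply [1]. In o-terphenyl the diffusivity follows roughly $\eta^{-0.8}$, where the Stokes-Einstein relation requires $\eta^{-1}$ [2]. Ueno and Angell [3], following an idea of Onsager, asked whether static structure could be the cause. They dissolved nearly spherical siloxane (POSS) molecules in m-cresol and used a dilute salt to monitor mobility. About 10 vol % of POSS almost doubled the viscosity and hardly changed the conductivity.

That experiment concerns one solute, whereas the shapes of the slow regions in a glassformer are not known. Shape matters on both sides of the comparison. A plate or a cup disturbs the flow more than a sphere of equal volume, but it also obstructs the ions more.

The closest theory is the obstruction model of Douglas and Leporini [4]. It gives a fractional exponent of 3/5 for spherical obstacles and predicts some variation with shape. Douglas, Garboczi and Mansfield [5] tabulated transport coefficients for many shapes and found an approximate proportionality between the intrinsic viscosity and the polarizability of a *conducting* body.

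The Hashin-Shtrikman bounds [6] show that rigid insulating particles raise both the viscosity and the resistivity at least as much as dilute spheres do. Two lower bounds, however, do not say which increase is the larger. Cross-property bounds link conductivity to elastic moduli [7], and Tahmassebpur and Arias [8] have recently treated conductivity and shear modulus together for isotropic two-phase composites. We show below that no bound valid for all isotropic two-phase geometries can contain our main inequality, because it fails without Brownian rotation. To our knowledge no sharp relation between the two increases has been available for general shapes.

Our approach is to assemble a trial electric current from the flows that the body produces in five independent strains. Using the solution of one boundary problem as a trial field for another is an old device [9], which Bławzdziewicz et al. used to bound friction by capacitance [10]. Summing over a basis of loads and estimating in Fourier space is also standard [11]. The new ingredients are the particular trial current and the observation that Brownian rotation removes the one term that would spoil the estimate.

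**Theoretical section.**

The solvent is Newtonian, with viscosity and conductivity scaled to 1. The inhomogeneities are rigid, exclude the ions, and impose no-slip conditions. A body $B$ is the closure of a bounded open set with smooth boundary, and has volume $V$. It may have holes, cavities or several pieces, provided it moves as one. At small volume fraction $\phi$, the relative zero-shear viscosity and relative resistivity are

$$\eta_r=1+[\eta]\phi+\dots,\qquad \rho_r=1+[\rho]\phi+\dots$$

We also consider periodic arrays of disjoint bodies at arbitrary $\phi$. The symbol $\|\cdot\|^2$ denotes the integral of the square over all space for a single body, and its cell average for an array. In both cases it includes the interior of the bodies.

*Resistivity.* Write the current as $e-w$, where $e$ is the applied current. The principle of least dissipation defines a symmetric positive matrix $\beta$ by

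$$e\cdot\beta e=\min\{\|w\|^2:\ \operatorname{div}w=0,\ \ w=e\text{ in }B\}.\tag{1}$$

For an array, $w$ is periodic with zero mean and $B$ is the union of the bodies. Averaging over directions gives

$$V[\rho]=\tfrac13\operatorname{tr}\beta\quad\text{(single body)},\qquad \rho_r-1=\tfrac13\operatorname{tr}\beta\quad\text{(array)}.\tag{2}$$

For a single body, $\beta-VI$ is the virtual mass tensor [5,9].

*Viscosity.* Let $E^1,\dots,E^5$ be an orthonormal basis of the symmetric traceless matrices. It satisfies

$$\sum_\alpha E^\alpha_{ij}E^\alpha_{kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}.$$

Hence, for a unit vector $n$ and any vectors $a,b$,

$$\sum_\alpha E^\alpha E^\alpha=\tfrac53I,\qquad \sum_\alpha(a\cdot E^\alpha n)(b\cdot E^\alpha n)=\tfrac12\,a\cdot b+\tfrac16(a\cdot n)(b\cdot n).\tag{3}$$

In a strain $E^\alpha$, a force-free body produces a Stokes disturbance $v^\alpha$, which decays at infinity or is periodic. It obeys

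$$\operatorname{div}v^\alpha=0,\qquad v^\alpha=-E^\alpha x+\Omega^\alpha x+U^\alpha\ \text{ in the body}.\tag{4}$$

The antisymmetric matrix $\Omega^\alpha$ is the spin of the body relative to the undisturbed fluid. The extra dissipation is $\|\nabla v^\alpha\|^2$, while the solvent alone dissipates $2E^\alpha\!:\!E^\alpha=2$ per unit volume. The orientational average of a quadratic form in a unit strain is one fifth of its sum over the basis. With

$$A=\sum_\alpha\|\nabla v^\alpha\|^2,$$

we therefore have

$$V[\eta]=A/10\quad\text{(single body)},\qquad \eta_r-1=A/10\quad\text{(array)}.\tag{5}$$

For a sphere, $A=25V$, which is Einstein's result.

It remains to specify the spins. In an array we take each body to be torque-free, so $\eta_r$ is the instantaneous viscosity averaged over orientations of the strain. The same choice for a single body gives the high-frequency coefficient $[\eta]_\infty$.

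The steady coefficient $[\eta]$ includes Brownian torques [12]. Let $Q$ be the orientation of the body, $E_0$ the laboratory strain, and $E=Q^TE_0Q$ the strain in the body frame. Let $1+p(Q)$ be the orientation density. The relative angular velocity $\omega$ is the torque-free value minus $D_r\nabla p$, where $D_r$ is the rotational diffusion tensor.

To first order in the shear rate, the steady Smoluchowski equation is $\operatorname{div}\omega=0$ on the rotation group. It fixes $\omega$ uniquely, and by rotational covariance the body-frame spin is a linear function $\Omega(E)$. The Brownian torque does no net work, because the average of $\omega\cdot\nabla p$ vanishes. Thus (5) holds with $\Omega^\alpha=\Omega(E^\alpha)$.

We need only one property of these spins. Define

$$G=\sum_\alpha E^\alpha\Omega^\alpha .\tag{6}$$

This matrix is always traceless, since each term is a symmetric matrix times an antisymmetric one.

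**Lemma 1.** *For a Brownian body in steady weak shear, $G$ is antisymmetric.*

*Proof.* Let $C$ be a symmetric matrix fixed in the body, and put $\psi(Q)=\operatorname{tr}(CE)$. Under $\dot Q=Q\Omega$ we have $\dot E=E\Omega-\Omega E$, so $\dot\psi=2\operatorname{tr}(CE\,\Omega(E))$. Since $\omega$ is divergence-free, $\dot\psi$ averages to zero over orientations. This average is $\frac25(E_0\!:\!E_0)\operatorname{tr}(CG)$. Hence $\operatorname{tr}(CG)=0$ for every symmetric $C$. ∎

*The trial current.* Define a vector field and a matrix field by

$$z=\sum_\alpha E^\alpha v^\alpha,\qquad H=\tfrac12\big(\nabla z-(\operatorname{div}z)\,I\big),$$

where $(\nabla z)_{ij}=\partial_jz_i$. Each column $He_l=\frac12(\partial_lz-e_l\operatorname{div}z)$ is divergence-free, and it has zero mean in an array. By (3) and (4), inside a body,

$$\nabla z=-\tfrac53I+G,\qquad \operatorname{div}z=-5,\qquad H=\tfrac53I+\tfrac12G.\tag{7}$$

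**Lemma 2.** *For any divergence-free fields $v^\alpha$,*

$$A\ \ge\ 2\|H\|^2+\tfrac5{14}\|\operatorname{curl}z\|^2.\tag{8}$$

*Proof.* Fix a wavevector $k\ne0$, and put $n=k/|k|$ and $P=I-nn^T$. Incompressibility gives $P\hat v^\alpha=\hat v^\alpha$, so

$$a\cdot\hat z=\sum_\alpha(PE^\alpha a)\cdot\hat v^\alpha .$$

By (3),

$$\sum_\alpha(PE^\alpha a)\cdot(PE^\alpha b)=\tfrac76\,a\cdot b-\tfrac16(a\cdot n)(b\cdot n).$$

Let $a$ run through $n$ and two orthonormal vectors perpendicular to $n$. The three 15-component vectors $(PE^\alpha a)_\alpha$ are then orthogonal, with squared lengths $1,\frac76,\frac76$. Bessel's inequality gives

$$|n\cdot\hat z|^2+\tfrac67|P\hat z|^2\le\sum_\alpha|\hat v^\alpha|^2 .$$

Multiplying by $|k|^2$ and integrating (or summing) over $k$ gives

$$\|\operatorname{div}z\|^2+\tfrac67\|\operatorname{curl}z\|^2\le A.$$

On the other hand,

$$2\|H\|^2=\tfrac12\big(\|\nabla z\|^2+\|\operatorname{div}z\|^2\big)=\|\operatorname{div}z\|^2+\tfrac12\|\operatorname{curl}z\|^2 .$$

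Subtracting gives (8). ∎

**Results**

We take first the dilute case, in which the answer is sharp.

**Theorem 1.** *For every rigid Brownian body,*

$$\boxed{\ [\eta]\ \ge\ \tfrac53\,[\rho]\ }\tag{9}$$

*Equality holds if and only if the body, with its closed cavities filled, is a ball.*

*Proof.* By (7), each column of $H$ is constant in $B$, so it is admissible in (1). Adding the three resulting inequalities gives

$$\|H\|^2\ge\operatorname{tr}\!\big[(\tfrac53I+\tfrac12G)^T\beta\,(\tfrac53I+\tfrac12G)\big]=\tfrac{25}9\operatorname{tr}\beta+\tfrac53\operatorname{tr}(\beta G)+\tfrac14\operatorname{tr}(G^T\beta G).$$

The middle term vanishes by Lemma 1. Lemma 2 now gives

$$A\ \ge\ \tfrac{50}9\operatorname{tr}\beta+\tfrac12\operatorname{tr}(G^T\beta G)+\tfrac5{14}\|\operatorname{curl}z\|^2.\tag{10}$$

The last two terms are nonnegative, so (2) and (5) yield (9).

For the equality case, note that solvent in a closed cavity moves rigidly and carries no current. Filling the cavities changes neither $A$ nor $\beta$, so we may assume that the exterior of $B$ is connected. A ball gives equality, with $[\eta]=\frac52$ and $[\rho]=\frac32$.

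Conversely, suppose that equality holds. Then $G=0$, $\operatorname{curl}z=0$, and each column of $H$ is a minimizer in (1). A minimizer is orthogonal to the curl of every test field supported outside $B$, so it is curl-free there. Therefore

$$0=\operatorname{curl}(He_l)=-\tfrac12\nabla(\operatorname{div}z)\times e_l\quad\text{outside }B,\qquad l=1,2,3 .$$

It follows that $\operatorname{div}z$ is constant outside $B$. Being square integrable, it is zero there.

With (7), this shows that $z=5\nabla\Phi$, where $\Phi$ is the Newtonian potential defined by $-\Delta\Phi=\mathbf 1_B$. In particular, $z$ is continuous and $O(|x|^{-2})$ at infinity. The body moves as one, so after a shift of origin $z=-\frac53x$ throughout $B$.

We finish with a classical symmetry argument. The field $x\times z$ vanishes on $B$ and at infinity. It is harmonic outside $B$, because $\Delta(x\times z)=x\times\Delta z+2\operatorname{curl}z=0$ there. By the maximum principle it vanishes everywhere. Hence $\Phi$ is radial, and so is $\mathbf 1_B$. A radial body with connected exterior is a ball. ∎

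The first-order increments are additive, so (9) also holds for any dilute mixture of shapes and sizes.

We next remove the restriction to low concentration for ordered arrangements. We say that an array has *cubic site symmetry* if each body is mapped to itself by a group of symmetries of the whole array that contains the twelve rotations of a tetrahedron. Examples are the simple, body-centred and face-centred cubic arrays of spheres or aligned cubes, and the diamond array of spheres.

**Theorem 2.** *At every volume fraction, an array with cubic site symmetry satisfies*

$$\eta_r-1\ \ge\ \tfrac53(\rho_r-1).\tag{11}$$

*Proof.* Each body $j$ has its own matrix $G_j$, defined by (6). This matrix does not depend on the choice of basis. Let $S$ be a rotation in the symmetry group of body $j$. Uniqueness of the Stokes flow gives $\Omega_j(SES^T)=S\,\Omega_j(E)S^T$, and hence $SG_jS^T=G_j$.

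A matrix that commutes with the tetrahedral rotations is a multiple of $I$. Since $G_j$ is traceless, $G_j=0$. Thus $H=\frac53I$ in every body, and (1) gives $\|H\|^2\ge\frac{25}9\operatorname{tr}\beta$. Lemma 2, (2) and (5) complete the proof. ∎

The constant in (11) cannot be raised, as dilute arrays of spheres show.

When neither Brownian rotation nor symmetry controls $G$, a different trial current still establishes decoupling.

**Theorem 3.** *Every rigid body satisfies $[\eta]_\infty\ge\frac98[\rho]$. Every periodic array with one body per cell, whatever its lattice, shape, orientation and volume fraction, satisfies*

$$\eta_r-1\ \ge\ \tfrac98(\rho_r-1).\tag{12}$$

*Proof.* Choose axes in which $\beta=\operatorname{diag}(\beta_1,\beta_2,\beta_3)$. Throughout, $(l,p,q)$ is a cyclic permutation of $(1,2,3)$. Take $E^l=(e_pe_q^T+e_qe_p^T)/\sqrt2$, and take $E^4,E^5$ diagonal, so that $(E^4)^2+(E^5)^2=\frac23I$. Define

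$$y=E^4v^4+E^5v^5,\qquad g^l=v^l_p\,e_p-v^l_q\,e_q+y\times e_l .$$

The field $\operatorname{curl}g^l$ is divergence-free and is constant in $B$. Its $l$-th component there is

$$-(\partial_pv^l_q+\partial_qv^l_p)+\partial_ly_l-\operatorname{div}y=\sqrt2+\tfrac43=:\gamma .$$

The spins drop out, because $\Omega^l$ is antisymmetric and $E^4\Omega^4+E^5\Omega^5$ has zero diagonal. Since $\beta$ is diagonal, (1) gives $\|\operatorname{curl}g^l\|^2\ge\gamma^2\beta_l$. We claim that

$$\sum_l\|\operatorname{curl}g^l\|^2\le2A.\tag{13}$$

Granting this, $A/10\ge(3\gamma^2/20)\cdot\frac13\operatorname{tr}\beta$. Since $3\gamma^2/20>1.13>\frac98$, the theorem follows.

To prove (13), fix $k$ as in Lemma 2, and put $J^l=P\hat g^l$ and $|J|^2=\sum_l|J^l|^2$. We must show that $|J|^2\le2\sum_\alpha|\hat v^\alpha|^2$. All coefficients are real, so we may treat real and imaginary parts separately.

Define vectors $d,s,m$ by

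$$J^l_l=d_l,\qquad J^p_q=s_l+m_l,\qquad J^q_p=s_l-m_l .$$

Then $2m=\sum_le_l\times J^l$ and $|J|^2=|d|^2+2|s|^2+2|m|^2$. Moreover,

$$|J|^2=\sum_lJ^l\cdot\hat g^l=\sum_\alpha\hat v^\alpha\cdot Pf^\alpha,$$

where $f^l=J^l_pe_p-J^l_qe_q$ for $l\le3$, and $f^\alpha=2E^\alpha m$ for $\alpha=4,5$. By the Cauchy-Schwarz inequality, it suffices to prove that

$$X:=2|J|^2-\sum_\alpha|Pf^\alpha|^2\ge0 .$$

Put

$$a_l=n_pm_q+n_qm_p,\quad r_l=n_ps_q+n_qs_p,\quad t_l=n_ps_q-n_qs_p,\quad Z=\sum_{\alpha=4,5}(n\cdot E^\alpha m)^2 .$$

Then $n\cdot f^l=t_l+a_l$, and substitution gives

$$X=2|s|^2+2|d|^2+|t+a|^2+4Z-\tfrac23|m|^2 .$$

We use four facts.

1. Direct expansion gives $|t|^2+|r|^2=2\sum_j(1-n_j^2)s_j^2\le2|s|^2$.
2. For any vectors, $|t|^2+|t+a|^2\ge\frac12|a|^2$.
3. The condition $n\cdot J^l=0$ reads $(n\times m)_l=-r_l-n_ld_l$. By Cauchy-Schwarz, $|r|^2+2|d|^2\ge\frac23|n\times m|^2$.
4. By (3), $\frac12|a|^2+Z=\frac12|m|^2+\frac16(n\cdot m)^2$.

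Together with $Z\ge0$, these give

$$X\ge\tfrac12|m|^2+\tfrac16(n\cdot m)^2+\tfrac23|n\times m|^2-\tfrac23|m|^2=\tfrac12|n\times m|^2\ge0 .\qquad∎$$

**Discussion.**

The ions occupy only the solvent, so the relative equivalent conductivity is $\Lambda_r=1/[(1-\phi)\rho_r]$. The decoupling examined in ref. [3] is measured by $R=\eta_r\Lambda_r$, which equals 1 if mobility simply follows fluidity.

To put numbers on $R$ we use the Hashin-Shtrikman bounds [6], in the form

$$[\rho]\ge\tfrac32,\qquad \rho_r-1\ge\frac{3\phi}{2(1-\phi)} .$$

They can be checked in the present notation. Let $W$ be the matrix whose columns are the minimizers of (1) for $e_1,e_2,e_3$. Then $|\operatorname{tr}\hat W|^2\le2|\hat W|^2$, because $P\hat W=\hat W$. Also $\operatorname{tr}W=3$ in $B$, so $\|\operatorname{tr}W\|^2$ is at least $9V$ for one body, and at least $9\phi/(1-\phi)$ for an array, where $W$ has zero mean. Since $\|W\|^2=\operatorname{tr}\beta$, the bounds follow.

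Theorem 1 now gives

$$\frac{dR}{d\phi}\Big|_{\phi=0}=[\eta]-[\rho]+1\ \ge\ \tfrac23[\rho]+1\ \ge\ 2,$$

with the value 2 attained only by the solid sphere. For arrays with cubic site symmetry, Theorem 2 gives

$$R\ \ge\ \frac{1+\frac32\phi}{(1+\frac12\phi)(1-\phi)} .$$

Thus the direction of the effect seen with POSS is the only one open to a dilute rigid solute. Allowing ions to enter the inhomogeneities only lowers the resistivity, so the inequalities of Theorems 1-3 survive that change.

The size of the observed effect is another matter. At $\phi\approx0.1$ the first-order floor is $R\approx1.2$, whereas the measurements indicate a value approaching 2. They respect the bound, but bare dilute spheres do not account for them.

Ueno and Angell also suggested, on the basis of Einstein's theory, that the effect would be magnified as the solvent becomes more viscous. Neither the solvent viscosity nor the temperature appears in (1)-(5), however. At fixed shape and volume fraction, $R$ does not depend on them. The growth they observed on cooling therefore points to a change in the inhomogeneities or their interactions, for example through solvation or association.

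**The fractional exponent**

On adding obstacles, the conductivity initially follows $\sigma\propto\eta^{-\xi}$ with $\xi=[\rho]/[\eta]$. For spheres this is the value 3/5 of ref. [4]. Theorem 1 shows that shape can move it in only one direction.

For prolate spheroids, $[\rho]$ stays below 5/3, while $[\eta]$ increases continuously and without limit with the aspect ratio [5,13]. The set of exponents attainable by rigid Brownian bodies is therefore exactly

$$0<\xi\le\tfrac35 .$$

The exponent for the equivalent conductivity, $([\rho]-1)/[\eta]$, is smaller still. No choice of shape or mixture of shapes can make the dilute obstruction exponent equal to the value of about 0.8 found in o-terphenyl. A structural explanation of that value needs a further ingredient, such as the simultaneous slowing of the surrounding liquid.

**The role of Brownian rotation**

Inequality (9) is false for $[\eta]_\infty$. For an ellipsoid with semi-axis matrix $M$, the uniform-field solution [11,14] gives

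$$[\rho]=\tfrac13\operatorname{tr}\langle P\rangle^{-1},\qquad[\eta]_\infty=\tfrac15\operatorname{tr}\langle\Gamma\rangle^{-1}.$$

Here $\Gamma(n)$ projects the traceless strains onto those of the form $na^T+an^T$ with $a\perp n$. The average is over unit vectors $n$, with weight proportional to $|Mn|^{-3}$. Both averaged projectors have trace exactly 2.

For $M=\operatorname{diag}(1,1,1+\epsilon)$, the normalized weight is $1-\epsilon(3n_3^2-1)+O(\epsilon^2)$. To first order, the eigenvalues of $\langle P\rangle$ and $\langle\Gamma\rangle$ are respectively

$$\tfrac23+\tfrac{2\epsilon}{15}(2,-1,-1)\qquad\text{and}\qquad\tfrac25-\tfrac{2\epsilon}{35}(2,1,1,-2,-2).$$

Because the traces are fixed, these determine the second-order terms:

$$\tfrac53[\rho]=\tfrac52+\tfrac15\epsilon^2+O(\epsilon^3),\qquad[\eta]_\infty=\tfrac52+\tfrac17\epsilon^2+O(\epsilon^3).$$

A dilute, randomly oriented, non-Brownian dispersion of slightly elongated spheroids is thus an isotropic composite that violates (9). This is why Theorem 1 cannot follow from a bound that holds for all isotropic composites.

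**Concluding remarks.**

For dilute rigid Brownian inhomogeneities, the least possible decoupling is now known exactly, and only spheres attain it. The prediction can be tested without knowing the shape, or even the volume fraction, of the solute. The initial slope of $\ln\eta$ against concentration must be at least 5/3 of the initial slope of $-\ln\sigma$. A violation would signal slip, flexibility, ion binding or a failure of the continuum description, any of which may matter at 2 nm.

Two questions remain open. We have not treated concentrated disordered suspensions, in which each body has its own spin and the matrices $G_j$ need not vanish. We have also not found the best constant in Theorem 3, which is at least 9/8 and strictly less than 5/3.
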